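\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\kk{\Bbbk}\def\F{\mathcal F}\def\mm{\mathfrak m}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Singular real toric varieties and maximality]{The cohomology rings of singular real toric varieties\\ and the limits of maximality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finite equivariant dga model, with arbitrary coefficients, for every real toric variety and for the quotient of a real moment-angle complex by any subgroup of the ambient $2$-torus. We then determine the dimensions in which all toric varieties are M-varieties. There are non-maximal toric fivefolds that are smooth, contrary to a theorem stated by Franz, and others that are projective and simplicial. We also show that graphic matroids are precisely the configurations of rays modulo~$2$ that guarantee maximality in a stable sense.
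\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a finite fan of pointed polyhedral cones, and let $L\cong(\Z_2)^n$ be a $2$-torus with a subgroup $L_\sigma$ for each $\sigma\in\Sigma$. We consider two sources of such data, each of which comes with an $L$-space $X_\Sigma$.
\begin{enumerate}
\item[(a)] The fan $\Sigma$ is rational with respect to a lattice $N$ of rank $n$. Then $L=N/2N$, the subgroup $L_\sigma$ is the image of $N\cap\R\sigma$, and $X_\Sigma=X_\Sigma(\R)$ is the real toric variety.
\item[(b)] $\Sigma$ is a simplicial complex on $[m]$, viewed as a fan of coordinate cones, and $K$ is any subgroup of $G=(\Z_2)^m$. Then $L=G/K$, and $X_\Sigma=Z_\Sigma/K$ is the quotient of the real moment-angle complex
\[ Z_\Sigma=\bigcup_{\sigma\in\Sigma}(D^1)^\sigma\times(S^0)^{[m]\setminus\sigma}. \]
The subgroup $L_\sigma$ is spanned by the images $x_j$ of the generators of $G$ with $j\in\sigma$.
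\end{enumerate}
If $K$ acts freely, that is, if $\dim L_\sigma=|\sigma|$ for all $\sigma$, then $X_\Sigma$ is a \emph{real toric space}. We call the $x_j$ its \emph{characteristic vectors}. Those of a smooth toric variety are the primitive ray generators modulo~$2$.

The mod~$2$ cohomology rings of smooth projective real toric varieties and of small covers are due to Jurkiewicz \cite{Ju} and Davis--Januszkiewicz \cite{DJ}. Cai \cite{Cai} treated real moment-angle complexes, and Choi--Park \cite{CP} real toric spaces with $2$ inverted. For integral cohomology in the compact smooth case see Cai--Choi \cite{CC} and Fan \cite{Fan}. Franz \cite[Thms.~1.1, 4.7]{Fr} found an equivariant differential graded algebra (dga) model $A(\Sigma,L)$, over any ring, for real toric spaces and smooth real toric varieties. It is built from the face algebra of $\Sigma$ and has infinite rank.

We remove the hypotheses of freeness and smoothness by using the incidence algebra of $\Sigma$ instead. Let $\kk$ be a commutative ring with unit. We write $\F(L)$ for the algebra of functions $L\to\kk$ and regard $\F(L/L_\tau)$ as the subalgebra of $L_\tau$-invariant functions. Orient all cones, and let $[\sigma:\tau]=\pm1$ be the incidence number of a facet $\tau\lessdot\sigma$. Set
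\begin{equation}\label{eq:B}
 B(\Sigma,L)=\bigoplus_{\tau\le\sigma}\F(L/L_\tau)\,t_{\tau\sigma},
 \qquad |t_{\tau\sigma}|=\dim\sigma-\dim\tau .
\end{equation}
The product is that of triangular matrices: $(f\,t_{\tau\rho})(h\,t_{\rho'\sigma})$ equals $fh\,t_{\tau\sigma}$ if $\rho=\rho'$, and $0$ otherwise. The differential is
\begin{equation}\label{eq:d}
 d\,b=\delta\,b-(-1)^{|b|}\,b\,\delta
 \qquad\text{where}\qquad
 \delta=\sum_{\tau\lessdot\sigma}[\sigma:\tau]\,t_{\tau\sigma}.
\end{equation}
The group $L$ acts by translating functions.

\begin{theorem}\label{thm:main}
In both cases \textup{(a)} and \textup{(b)}, the dga $B(\Sigma,L)$ is quasi-isomorphic to $C^*(X_\Sigma;\kk)$, equivariantly and naturally with respect to subfans. Hence
\[ H^*(X_\Sigma;\kk)\cong H^*(B(\Sigma,L)) \]
as graded algebras, for every real toric variety and every quotient $Z_\Sigma/K$.
\end{theorem}

The model is free of finite rank over $\kk$ and vanishes above the dimension of $\Sigma$. The proof combines the description of toric spaces as homotopy colimits \cite{WZZ}, \cite{LS} with the idea behind the Koszul property of incidence algebras \cite{Po}, \cite{Wo}.

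\medbreak

Write $b(Y)$ for the mod~$2$ Betti sum of a space $Y$, and $b_c(Y)$ for its analogue with compact supports. A real variety $X$ is \emph{maximal} (an M-variety) if the Smith--Thom inequality $b(X(\R))\le b(X(\C))$ is an equality. We call it \emph{c-maximal} if this holds for $b_c$. The two notions agree for smooth and for complete varieties.

Bihan--Franz--McCrory--van Hamel \cite{BFMH} proved that toric varieties of dimension at most~$3$ are c-maximal, and Sine \cite{Si} extended this to dimension~$4$. Hower \cite{Ho} found a singular projective counterexample of dimension~$6$, which left dimension~$5$ open. According to \cite[Thm.~1.2]{Fr}, all smooth toric varieties are maximal. This is deduced there from an additive isomorphism \cite[Prop.~3.8]{Fr}
\begin{equation}\label{eq:tor}
 H^*(X_\Sigma;\Z_2)\cong\Tor_{H^*(BL;\Z_2)}(\Z_2,\Z_2[\Sigma])
\end{equation}
for real toric spaces, where $\Z_2[\Sigma]$ is the Stanley--Reisner ring. We show that both statements are false in general and find the exact range in which they hold. The gap is located in Remark~\ref{rem:gap}; it does not affect the model $A(\Sigma,L)$.

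\begin{theorem}\label{thm:dim}\leavevmode
\begin{enumerate}
\item Formula \eqref{eq:tor} holds for all real toric spaces with $L$ of rank $n$ if and only if $n\le4$.
\item All smooth toric varieties of dimension $n$ are maximal if and only if $n\le4$.
\item All projective simplicial toric varieties of dimension $n$ are maximal if and only if $n\le4$.
\item All toric varieties of dimension $n$ are maximal if and only if $n\le3$. They are all c-maximal if and only if $n\le4$.
\end{enumerate}
\end{theorem}

C-maximality for $n\le 4$ is Sine's theorem, which we reprove along the way. Our smooth fivefold has $15$ rays and Betti sums $b(X(\R))=96$ and $b(X(\C))=98$. The verification needs no computer.

In higher dimensions the obstruction comes from matroid theory. Let $S$ be a set of non-zero vectors in a $\Z_2$-vector space $V$. We say that a real toric space or smooth toric variety is \emph{of type $S$} if, for some embedding $V\subset L$, its characteristic vectors lie in $S$, apart from at most two further values that are linearly independent modulo~$V$.

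\begin{theorem}\label{thm:graphic}
The following are equivalent:
\begin{enumerate}
\item The matroid represented by $S$ is graphic.
\item Formula \eqref{eq:tor} holds for all real toric spaces of type $S$.
\item All smooth toric varieties of type $S$ are maximal.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} contains the linear algebra behind the counterexamples. In Section~\ref{sec:rts} we prove Theorem~\ref{thm:main} and study formula \eqref{eq:tor}. Maximality is the subject of Section~\ref{sec:toric}.

\section{Preliminaries}\label{sec:prelim}

Coefficients are in $\Z_2$ everywhere except in Section~\ref{sec:model}.

\subsection{Functions on $2$-tori}\label{sec:functions}

Let $V$ be a $\Z_2$-vector space of dimension $r$. The algebra $\F(V)$ is filtered by polynomial degree, and the $p$-th quotient is naturally $\Lambda^pV^*$. A function has degree $r$ if and only if the sum of its values is $1$. Dually, the group algebra $\Z_2[V]$ is filtered by the powers of the augmentation ideal $\mm$, with quotients $\Lambda^pV$. The leading term of $[g]+[0]$ is $g$. Compare \cite[Sec.~6]{BFMH}.

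We identify $[g]$ with the indicator function of $g$. A linear map then induces a \emph{push-forward} of functions, given by summing over fibres. For $x\ne0$, the subspace $\F(V/x)$ of $x$-invariant functions is both the ideal generated by $[x]+[0]$ and the kernel of the push-forward to $V/x$. Similarly, $\Lambda(V/x)^*$ is both the image and the kernel of the contraction $\iota_x$. Contraction into the generator $\vol\in\Lambda^rV^*$ is an isomorphism $\Lambda V\to\Lambda V^*$ taking $x\wedge\Lambda V$ to $\Lambda(V/x)^*$.

\subsection{Filtered complexes}

Let $C$ be a finite-dimensional filtered complex with associated graded complex $\bar C$. A homogeneous cycle of $\bar C$ \emph{lifts} if it is zero or the leading term of a cycle of $C$.

\begin{lemma}\label{lem:lift}
We have $\dim H(C)\le\dim H(\bar C)$. Equality holds if and only if all homogeneous cycles of $\bar C$ lift, and then it holds in each degree. If $C$ is a non-negative chain complex and $\dim H_0(C)=\dim H_0(\bar C)$, then all homogeneous cycles in $\bar C_1$ lift.
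\end{lemma}

\begin{proof}
The cycles that lift span a space of the same dimension as the space of cycles of $C$. All claims follow from this and the rank-nullity theorem.
\end{proof}

\subsection{Magic families}

Let $\mathbf x=(x_e)_{e\in E}$ be a family of non-zero vectors in $V$. A \emph{relation} is a subset $c\subset E$ with $\sum_{e\in c}x_e=0$. Let $Y(\mathbf x)$ be the space of all families of functions $f_e\in\F(V/x_e)$ such that $\sum_{e\in c}f_e=0$ for every relation $c$. Define $\bar Y(\mathbf x)$ in the same way, using $\Lambda(V/x_e)^*$. It contains the element $\mu=(\iota_{x_e}\vol)_{e\in E}$.

We call $\mathbf x$ \emph{magic} if there are relations $c_k$, functions $q_k\in\F(V)$ and constants $\epsilon_e\in\Z_2$ such that the sums $Q_e=\sum_{k:\,e\in c_k}q_k$ satisfy
\begin{equation}\label{eq:magic}
 Q_e(g+x_e)=Q_e(g)+\epsilon_e\quad\text{for all $g\in V$,}
 \qquad\text{and}\qquad \sum_{e\in E}\epsilon_e=1 .
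\end{equation}
Functions can be pulled back along a projection onto the span of $\mathbf x$. Being magic therefore depends only on the relations, that is, on the matroid of $\mathbf x$.

\begin{lemma}\label{lem:parity}
If $\mathbf x$ is magic, then $\mu$ is not the leading term of any element of $Y(\mathbf x)$.
\end{lemma}

\begin{proof}
Suppose that $(f_e)\in Y(\mathbf x)$ has leading term $\mu$. Each $f_e$ then has top degree on $V/x_e$, so its values on $V/x_e$ sum to $1$. We obtain the contradiction
\[
 0=\sum_k\sum_{g\in V}q_k(g)\sum_{e\in c_k}f_e(g)
 =\sum_e\sum_{g\in V}Q_e(g)f_e(g)
 =\sum_e\epsilon_e\sum_{g\in V/x_e}f_e(g)=1. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:four}
The cographic matroids $M^*(K_{3,3})$ and $M^*(K_5)$, the Fano matroid $F_7$ and its dual $F_7^*$ are magic.
\end{lemma}

The first two configurations below underlie Mermin's magic square and pentagram \cite{Me}. Their connection with $K_{3,3}$ and $K_5$ was explored by Arkhipov \cite{Ar}.

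\begin{proof}
Let $V=(\Z_2)^4$, with basis $e_1,\dots,e_4$ and coordinates $g_1,\dots,g_4$, and put
\begin{equation}\label{eq:square}
 (x_{ij})=\begin{pmatrix}
 e_1&e_2&e_1+e_2\\ e_3&e_4&e_3+e_4\\ e_1+e_3&e_2+e_4&e_1+e_2+e_3+e_4
 \end{pmatrix}.
\end{equation}
The rows $c_1,c_2,c_3$ and the columns $c_4,c_5,c_6$ span the $5$-dimensional space of relations, so the matroid is $M^*(K_{3,3})$. Take
\begin{equation}\label{eq:q}
\begin{aligned}
 q_1&=g_1g_4+g_2g_3, & q_2&=0, & q_3&=g_3g_4,\\
 q_4&=g_1g_4, & q_5&=g_2g_3, & q_6&=g_1g_3+g_1g_4 .
\end{aligned}
\end{equation}
The functions $Q_{ij}=q_i+q_{3+j}$ are
\[
 \begin{pmatrix}
 g_2g_3&g_1g_4&(g_1+g_2)g_3\\ g_1g_4&g_2g_3&g_1(g_3+g_4)\\
 (g_1+g_3)g_4&(g_2+g_4)g_3&(g_1+g_3)(g_1+g_4)+g_1
 \end{pmatrix}.
\]
Hence \eqref{eq:magic} holds with $\epsilon_{33}=1$ and all other $\epsilon_{ij}=0$.

For $M^*(K_5)$, let $V$ have basis $a_1,a_2,a_3,b_1,b_2,b_3$ and coordinates $\alpha_i,\beta_i$. For $\{i,j,k\}=\{1,2,3\}$ set $s_i=a_i+b_j+b_k$, and let $s_0=a_1+a_2+a_3$. The relations among these ten vectors are spanned by
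\[ c_0=\{a_1,a_2,a_3,s_0\},\qquad c_i=\{a_i,b_j,b_k,s_i\},\qquad c_4=\{s_0,s_1,s_2,s_3\}, \]
which meet like the vertex stars of $K_5$. Take $q_0=0$, $q_i=\alpha_j\beta_j+\alpha_k\beta_k$ and $q_4=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3$. Then $Q_{a_i}=Q_{b_i}=q_i$ is invariant under $a_i$ and $b_i$. Translation by $s_i$ adds $\alpha_j+\alpha_k$ to both $q_i$ and $q_4$, so it preserves $Q_{s_i}$. Translation by $s_0$ adds $1$ to $Q_{s_0}=q_4$.

Finally, $F_7$ and $F_7^*$ are represented by the vectors $x_p=p$ and $x_p=(p,1)$, respectively, where $0\ne p\in(\Z_2)^3$. In both cases $c_i=\{p\mid p_i=1\}$ is a relation. With $q_i=g_jg_k$ we get $Q_p=p_1g_2g_3+p_2g_1g_3+p_3g_1g_2$, and \eqref{eq:magic} holds with $\epsilon_p=p_1p_2p_3$.
\end{proof}

\section{Real toric spaces}\label{sec:rts}

\subsection{A dga model}\label{sec:model}

We prove Theorem~\ref{thm:main}, treating (a) and (b) together. Recall that an open interval $(\tau,\sigma)$ in $\Sigma$ is the face poset of the boundary of a polytope. Its order complex is a sphere of dimension $\dim\sigma-\dim\tau-2$. If $\dim\sigma-\dim\tau=2$, then the interval has two elements, and
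\begin{equation}\label{eq:diamond}
 \sum_{\tau\lessdot\rho\lessdot\sigma}[\sigma:\rho]\,[\rho:\tau]=0 .
\end{equation}
Thus $\delta^2=0$, and $B(\Sigma,L)$ is a dga.

\subsubsection{First step}

The space $X_\Sigma$ is covered by the subspaces $X_\sigma$ associated with single cones, and $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$. They are open in case (a) and subcomplexes in case (b).

Each $X_\sigma$ has contractible components, which are naturally indexed by $L/L_\sigma$. In case (a) this holds because $X_\sigma$ is the product of a contractible affine toric variety and $(\R^\times)^{n-\dim\sigma}$. In case (b), shrinking the factors $D^1$ to their midpoints is $G$-equivariant and induces a deformation retraction of $X_\sigma$ onto $L/L_\sigma$. The projection and homotopy lemmas for homotopy colimits \cite{WZZ} now give homotopy equivalences
\begin{equation}\label{eq:hocolim}
 X_\Sigma\longleftarrow\hocolim_{\sigma\in\Sigma}X_\sigma\longrightarrow\hocolim_{\sigma\in\Sigma}L/L_\sigma .
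\end{equation}
Both maps are equivariant and natural in $\Sigma$.

\subsubsection{Second step}

Let $M$ be a $\kk$-algebra with subalgebras $M_\sigma$ such that $M_\sigma\subset M_\tau$ for $\tau\le\sigma$. Let $C^p(\Sigma;M)$ consist of the maps $c$ that assign to each chain $\sigma_0<\dots<\sigma_p$ an element of $M_{\sigma_0}$. This is a dga with
\begin{align*}
 (dc)(\sigma_0,\dots,\sigma_{p+1})&=\sum_i(-1)^i\,c(\sigma_0,\dots,\widehat{\sigma_i},\dots,\sigma_{p+1}),\\
 (cc')(\sigma_0,\dots,\sigma_{p+q})&=c(\sigma_0,\dots,\sigma_p)\,c'(\sigma_p,\dots,\sigma_{p+q}).
\end{align*}
The last space in \eqref{eq:hocolim} is an ordered simplicial complex. Its $p$-simplices are the chains $\sigma_0<\dots<\sigma_p$ together with an element of $L/L_{\sigma_0}$. Its simplicial cochain algebra is therefore $C^*(\Sigma;M)$ for $M_\sigma=\F(L/L_\sigma)$. Restriction from singular to simplicial cochains is an equivariant and natural quasi-isomorphism of dgas.

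\subsubsection{Third step}

Define $B(\Sigma;M)$ by \eqref{eq:B} and \eqref{eq:d}, with $M_\tau$ in place of $\F(L/L_\tau)$.

\begin{proposition}\label{prop:phi}
The map $\phi\colon C^*(\Sigma;M)\to B(\Sigma;M)$ given by
\[
 \phi(c)=\sum_{\sigma_0\lessdot\dots\lessdot\sigma_p}
 [\sigma_1:\sigma_0]\cdots[\sigma_p:\sigma_{p-1}]\;c(\sigma_0,\dots,\sigma_p)\,t_{\sigma_0\sigma_p}
\]
is a quasi-isomorphism of dgas.
\end{proposition}

\begin{proof}
The map is unital. It is multiplicative because a saturated chain of length $p+q$ splits uniquely into saturated chains of lengths $p$ and $q$. In $\phi(dc)$, the terms that omit an inner element $\sigma_i$ cancel in pairs by \eqref{eq:diamond}. The terms with $i=0$ add up to $\delta\,\phi(c)$, and those with $i=p+1$ to $(-1)^{p+1}\phi(c)\,\delta$. So $\phi$ is a chain map.

Filter the source by $\dim\sigma_p-\dim\sigma_0$ and the target by degree. Both associated graded complexes are direct sums over the pairs $\tau\le\sigma$. For $\tau=\sigma$ the map $\phi$ is the identity of $M_\tau$. For $\tau<\sigma$, the summand of the source is the reduced cochain complex of the sphere $(\tau,\sigma)$ with coefficients in $M_\tau$, shifted by $2$. The summand of the target is $M_\tau$, and $\phi$ evaluates cochains on a signed sum of all top simplices. By \eqref{eq:diamond} this sum is a cycle, hence a fundamental cycle. Thus $\phi$ is a quasi-isomorphism on each summand. Since the filtrations are finite, the claim follows.
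\end{proof}

The map $\phi$ commutes with the $L$-action. It also commutes with the restriction to a subfan $\Sigma'$, which kills all $t_{\tau\sigma}$ with $\sigma\notin\Sigma'$. This finishes the proof of Theorem~\ref{thm:main}.

\subsection{Comparison with the torsion product}

From now on we assume $\dim L_\sigma=\dim\sigma$ for all $\sigma$. This covers all toric varieties and all real toric spaces. Consider the chain complexes $D$ and $\bar D=\bigoplus_p\bar D^p$ with
\[
 D_i=\bigoplus_{\dim\sigma=i}\F(L/L_\sigma),\qquad
 \bar D^p_i=\bigoplus_{\dim\sigma=i}\Lambda^p(L/L_\sigma)^* .
\]
The differential $\partial$ is the sum of the inclusions of the summand for $\sigma$ into those for its facets. Then $\bar D$ is the graded complex associated with the filtration of $D$ by polynomial degree.

\begin{lemma}\label{lem:tor}
For a real toric space, $H_*(D)=H_*(X_\Sigma)$, and $H_*(\bar D)$ is dual to the torsion product in \eqref{eq:tor}. Hence \eqref{eq:tor} holds if and only if all homogeneous cycles of $\bar D$ lift.
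\end{lemma}

\begin{proof}
The cubes of $Z_\Sigma$ descend to cells of $X_\Sigma$. Those of type $\sigma$ are indexed by $L/L_\sigma$, and $D$ is the cellular chain complex.

The torsion product is the cohomology of the Koszul complex $\Z_2[\Sigma]\otimes\Lambda L^*$ with differential $\sum_jt_j\,\iota_{x_j}$. This contains the subcomplex
\[ \bigoplus_{\sigma\in\Sigma} t_\sigma\,\Lambda(L/L_\sigma)^*,\qquad t_\sigma=\prod_{j\in\sigma}t_j. \]
Filter by the size of the support of monomials. The piece with support $\sigma$ is $t_\sigma\,\Z_2[t_j:j\in\sigma]\otimes\Lambda L^*$. As the $x_j$ with $j\in\sigma$ are independent, its cohomology is $t_\sigma\,\Lambda(L/L_\sigma)^*$. So the inclusion of the subcomplex is a quasi-isomorphism. The wedge product gives a perfect pairing on each $\Lambda(L/L_\sigma)^*$, and under these pairings the contractions are adjoint to the inclusions. The subcomplex is therefore dual to $\bar D$. Now apply Lemma~\ref{lem:lift}.
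\end{proof}

\begin{lemma}\label{lem:low}
A cycle in $\bar D_i^p$ lifts if $p\le1$, if $i\le1$, or if $i=p=2$. In particular, all homogeneous cycles lift if $n\le4$.
\end{lemma}

\begin{proof}
Constants and linear forms lift naturally to functions, which settles $p\le1$. The case $i=0$ is trivial. Let $L'$ be the span of the $L_\rho$ for all rays $\rho$. By Section~\ref{sec:functions} we have
\begin{equation}\label{eq:H0}
 H_0(D)\cong\Z_2[L/L'],\qquad H_0(\bar D^p)\cong\Lambda^{n-p}(L/L').
\end{equation}
The total dimensions agree, so Lemma~\ref{lem:lift} settles $i=1$.

Let $i=p=2$. Lift the components of the cycle to quadratic forms $f_\sigma$ on $L/L_\sigma$. The components of $\partial f$ are then linear forms $\lambda_\rho$ on $L/L_\rho$. It suffices to show $\lambda\in\partial\bar D^1_2$, for then we can correct $f$ by linear forms. The annihilator of $\partial\bar D^1_2$ consists of the families $u_\rho\in L/L_\rho$ such that $u_\rho$ and $u_{\rho'}$ agree in $L/L_\sigma$ whenever $\rho,\rho'$ are the rays of a $2$-cone $\sigma$. For such a family,
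\[ \sum_\rho\lambda_\rho(u_\rho)=\sum_\sigma\bigl(f_\sigma(u_\rho)+f_\sigma(u_{\rho'})\bigr)=0, \]
as required. The last claim holds because $\bar D^p_i=0$ for $i+p>n$.
\end{proof}

\begin{example}\label{ex:graph}
Let $\Gamma$ be the barycentric subdivision of $K_{3,3}$. It has vertices $u_1,\dots,u_6$ and $v_{ij}$ for $1\le i,j\le3$, and $v_{ij}$ is joined to $u_i$ and $u_{3+j}$. Let $V=(\Z_2)^4$ and $L=V\oplus\Z_2e_5$. Give each $u_k$ the characteristic vector $e_5$, and give $v_{ij}$ the vector $x_{ij}$ from \eqref{eq:square}. We claim that
\begin{equation}\label{eq:betti}
 \dim H_*(D)=(1,80,15),\qquad \dim H_*(\bar D)=(1,81,16).
\end{equation}

A $2$-chain in $D$ assigns a function on $V/x_{ij}$ to each of the two edges at $v_{ij}$. The cycle condition at $v_{ij}$ says that these two functions agree. The conditions at the $u_k$ say that all row and column sums vanish. Hence $H_2(D)=Y(\mathbf x)$, and similarly $H_2(\bar D)=\bar Y(\mathbf x)$. By Lemmas~\ref{lem:parity} and~\ref{lem:four}, the cycle $\mu\in\bar D_2^3$ does not lift. This already disproves \eqref{eq:tor}.

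To get the dimensions, view an element of $\bar Y(\mathbf x)$ of degree $p$ as a linear map $\psi\colon V\to\Lambda^pV^*$ such that $\iota_x\psi(x)=0$ for all nine $x=x_{ij}$. The only non-zero quadratic form vanishing on these vectors is $q_1=g_1g_4+g_2g_3$. So $\iota_x\psi(x)=q_1(x)\,\theta$ for all $x\in V$ and some $\theta\in\Lambda^{p-1}V^*$. Then $\iota_x\theta=0$ whenever $q_1(x)=1$, and these $x$ span $V$. Thus $\theta=0$ unless $p=1$, in which case $\theta=1$ occurs. The solutions with $\theta=0$ form $\Lambda^{p+1}V^*$.

For $p=0,1,2,3$ we therefore get dimensions $4,7,4,1$, with sum $16$. The cycles with $p\le2$ lift by Lemma~\ref{lem:low}, so $\dim H_2(D)=15$. The remaining numbers follow from \eqref{eq:H0} and the Euler characteristic $32-15\cdot16+18\cdot8=-64$.
\end{example}

A ghost vertex with a new independent characteristic vector raises $n$ by one and doubles both sides of \eqref{eq:tor}. Together with Lemmas~\ref{lem:tor} and~\ref{lem:low}, this proves Theorem~\ref{thm:dim}\,(1).

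\begin{remark}\label{rem:gap}
The proof of \cite[Prop.~3.8]{Fr} identifies $A(\Sigma,L)$ with the Koszul complex. In the notation of that paper, where $x_{ij}$ denotes the $i$-th coordinate of $x_j$, one has $d\,s_i=\theta_i=\sum_jx_{ij}t_j$ and $s_it_j=t_js_i+x_{ij}t_j$ over $\Z_2$. For $i\ne i'$ this gives
\[ d(s_is_{i'})=\theta_i\,s_{i'}+\theta_{i'}\,s_i+\sum_jx_{ij}x_{i'j}\,t_j . \]
The last sum is absent from the Koszul differential. The Koszul complex is only the associated graded complex of $A(\Sigma,L)$.
\end{remark}

\subsection{Graphic matroids}

\begin{proposition}\label{prop:graphic}
If $S$ is graphic, then $D\cong\bar D$ for all real toric spaces and smooth toric varieties of type $S$. Otherwise there is a real toric space of type $S$ with $\dim H(D)<\dim H(\bar D)$.
\end{proposition}

\begin{proof}
Let $S$ be graphic. Then so is the set of characteristic vectors. Represent it by a connected graph, and assign $0$ to one vertex and independent vectors to the others. In this way we find a basis of $L$ in which each characteristic vector has the form $e_i$ or $e_i+e_j$.

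Identify $\F(L)$ with $\Lambda L^*$ by matching the square-free monomials in the dual basis. Translation by $e_i$ becomes $1+\iota_{e_i}$. So $f$ is invariant under $e_i$ if and only if $\iota_{e_i}f=0$. It is invariant under $e_i+e_j$ if and only if $\iota_{e_i}f=\iota_{e_j}f$. Hence $\F(L/L_\sigma)$ is identified with $\Lambda(L/L_\sigma)^*$ for all $\sigma$ at once, and $D\cong\bar D$.

Now let $S$ be non-graphic. By Tutte's theorem \cite{Tu}, a non-graphic binary matroid has one of the four matroids from Lemma~\ref{lem:four} as a minor. So there are an independent set $I\subset S$ and a set $E\subset S\setminus I$ whose image $\mathbf x=(x_e)_{e\in E}$ in $V/\langle I\rangle$ represents one of them. Let $R\subset(\Z_2)^E$ be the orthogonal complement of the relations of $\mathbf x$, and let $L=V\oplus\langle e',e''\rangle$.

We construct a pure complex $\Delta$ with non-zero reduced top-dimensional cycles $z_e$, $e\in E$, having two properties:
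\begin{enumerate}
\item[(i)] $\sum_ea_ez_e=0$ if and only if $(a_e)\in R$;
\item[(ii)] the support $\Delta_e$ of $z_e$ carries no other non-zero cycle of top dimension.
\end{enumerate}
For $M^*(K_{3,3})$ and $M^*(K_5)$, the space $R$ is the cycle space of the graph. Let $\Delta$ be its vertex set, with all vertices labelled $e'$, and let $z_e$ be the boundary of the edge $e$. For $F_7$ and $F_7^*$, let $\Delta=K_{3,3}$, with colour classes labelled $e'$ and $e''$. Its cycle space has dimension $4$, and each non-zero cycle is a single circuit. We obtain the $z_e$ from any embedding of $(\Z_2)^E/R$, which has dimension $4$ or $3$, into this cycle space.

Next, for each $x\in I$ replace $\Delta$, $\Delta_e$ and $z_e$ by their suspensions, labelling both new vertices by $x$. This preserves (i) and (ii). The labels of each facet of $\Delta$ now form a basis of one fixed subspace $U\subset L$.

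Let $\Sigma$ be the union of $\Delta$ and a cone over each $\Delta_e$, whose apex is labelled by $e\in S$. After adding ghost vertices so that the labels span $L$, we get a real toric space of type $S$. By (ii), a cycle of top degree in $D$ is given by one function $f_e\in\F(L/\langle U,e\rangle)$ for each cone, subject to $\sum_ef_ez_e=0$. By (i), these cycles form the space $Y(\mathbf x)$, where $\mathbf x$ is now considered in $L/U$. Likewise, those of $\bar D$ form $\bar Y(\mathbf x)$. Lemmas~\ref{lem:lift} and~\ref{lem:parity} complete the proof.
\end{proof}

\section{Toric varieties}\label{sec:toric}

Let $\Sigma$ be a rational fan, and write $X=X_\Sigma$. We use two spectral sequences.

The first comes from the filtration of $X(\C)$ by orbit dimension. It converges to Borel--Moore homology, and $E^2_{a,p}$ is dual to $H_{n-a}(\bar D^p)$. Moreover, $H_i(D)=H_c^{n-i}(X(\R))$. See \cite[Secs.~5, 7]{BFMH} for these facts. Thus
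\begin{equation}\label{eq:ineq-c}
 \dim H(D)=b_c(X(\R))\le b_c(X(\C))\le\dim H(\bar D).
\end{equation}
If $X$ is smooth, then the last inequality is an equality \cite[Thm.~1.2]{Fr06}; compare \cite[Sec.~5]{BFMH}. We need this only for Theorem~\ref{thm:graphic}.

For ordinary homology, let $C$ be the dual of the model $B(\Sigma,L)$. It has a summand $\Z_2[L/L_\tau]\cdot[\tau,\sigma]$ for each $\tau\le\sigma$, and
\[
 \partial\bigl(z\,[\tau,\sigma]\bigr)=\sum_{\tau\lessdot\tau'\le\sigma}z\,[\tau',\sigma]+\sum_{\tau\le\sigma'\lessdot\sigma}z\,[\tau,\sigma'],
\]
where $z$ is pushed forward in the first sum. Filtering by the powers of $\mm$ gives complexes $\bar C^p$ with summands $\Lambda^p(L/L_\tau)$. We have $X(\C)\simeq\hocolim X_\sigma(\C)$ and $H_p(X_\sigma(\C))=\Lambda^p(L/L_\sigma)$. By Proposition~\ref{prop:phi} for $M_\sigma=\Lambda(L/L_\sigma)^*$, the spectral sequence of this homotopy colimit \cite[Sec.~XII.5]{BK} has $E^2_{i,p}=H_i(\bar C^p)$. Theorem~\ref{thm:main} therefore gives
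\begin{equation}\label{eq:ineq}
 \dim H(C)=b(X(\R))\le b(X(\C))\le\dim H(\bar C).
\end{equation}
In both spectral sequences $d^r$ has bidegree $(-r,r-1)$.

\begin{proof}[Proof of Theorem~\ref{thm:graphic}]
Conditions (1) and (2) are equivalent by Proposition~\ref{prop:graphic} and Lemma~\ref{lem:tor}. They imply (3) by \eqref{eq:ineq-c}.

If $S$ is not graphic, take the complex $\Sigma$ from Proposition~\ref{prop:graphic}. Lift its characteristic vectors to $\tilde x_j\in\Z^n$, and set $y_j=(\tilde x_j,2e_j)\in\Z^n\oplus\Z^m$. These vectors are linearly independent, so they realize $\Sigma$ as a fan. Those belonging to a simplex are independent modulo every prime, so the fan is regular. The toric variety is of type $S$, and its complexes $D$ and $\bar D$ are sums of $2^m$ copies of the previous ones. Since the last inequality in \eqref{eq:ineq-c} is an equality, the first is strict.
\end{proof}

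\subsection{Low dimensions}

\begin{proposition}\label{prop:low}
Toric varieties are c-maximal for $n\le4$ and maximal for $n\le3$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:low} and \eqref{eq:ineq-c}. For the second we may assume that $X$ is not complete and, after multiplying by an affine space, that $n=3$. By \eqref{eq:ineq} it is enough to lift each cycle $z\in\bar C^p_i$.

For $p=0$ we use the natural splitting $\Z_2[V]=\Z_2[0]\oplus\mm$, and for $p=3$ there is nothing to do. The subcomplex $\mm^3C$ is concentrated in the summands with $\tau=0$. Evaluating these at $0\in L$ and killing all others defines a chain retraction $r\colon C\to\mm^3C$. If $p=2$ and $\tilde z\in\mm^2C$ represents $z$, then $\tilde z+r\tilde z$ is a cycle.

Let $p=1$. With $L'=\sum_\sigma L_\sigma$ we have $H_0(C)=\Z_2[L/L']$ and $H_0(\bar C)=\Lambda(L/L')$, which settles $i\le1$. There are no non-zero cycles with $i=3$ because $\Sigma$ is not complete.

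For $i=2$, write $\rho$, $\tau$, $\sigma$ for cones of dimensions $1$, $2$, $3$. The cycle $z$ has components $z_\tau\in L$ at $[0,\tau]$ and $z_{\rho\sigma}\in L/L_\rho$ at $[\rho,\sigma]$. They satisfy
\begin{equation}\label{eq:three}
 \sum_{\tau>\rho}z_\tau=0,\qquad
 z_\tau+\sum_{\sigma>\tau}z_{\rho\sigma}=0\ \text{ in }L/L_\rho,\qquad
 z_{\rho\sigma}+z_{\rho'\sigma}=0\ \text{ in }L/L_\tau .
\end{equation}
Here $\rho<\tau$ in the second equation, and $\rho,\rho'<\tau<\sigma$ in the third.

The cones of dimension at most $2$ cut out a graph on the unit sphere. By the first equation we can assign elements $a_R\in L$ to the complementary regions such that $z_\tau=a_R+a_{R'}$, where $R$ and $R'$ are the two sides of $\tau$. Set $z_{\rho R}=0$ if $R$ is not the interior of a cone of $\Sigma$. By the second equation, $w_\rho=a_R+z_{\rho R}\in L/L_\rho$ does not depend on the region $R$ adjacent to $\rho$. By the third, $w_\rho=w_{\rho'}$ in $L/L_\tau$ whenever $\rho,\rho'<\tau<\sigma$. The elements
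\[ \tilde z_\tau=[a_R]+[a_{R'}],\qquad \tilde z_{\rho R}=[a_R]+[w_\rho] \]
therefore satisfy \eqref{eq:three} in the group algebras. Since $\tilde z_{\rho R}$ vanishes whenever $z_{\rho R}$ does, they form a cycle lifting $z$.
\end{proof}

\subsection{Two non-compact examples}

\begin{proposition}\label{prop:smooth}
There is a smooth toric variety $X$ of dimension $5$ such that $b(X(\R))=96$ and $b(X(\C))=98$.
\end{proposition}

\begin{proof}
Read the entries of \eqref{eq:square} as vectors in $\{0,1\}^4\subset\Z^4$. Assign to the vertices of the graph $\Gamma$ from Example~\ref{ex:graph} the vectors
\[ u_k=(2k,4k,6k,8k,1),\qquad v_{ij}=(x_{ij},0). \]
The two vectors of each edge extend to a basis of $\Z^5$.

The resulting cones form a fan. Indeed, they meet the hyperplane at height $0$ in the distinct rays through the $v_{ij}$. They meet the hyperplane at height $1$ in half-lines $2kw+\R_{\ge0}\,x_{ij}$, where $w=(1,2,3,4)$. Two such half-lines with the same $k$ share only their endpoint. Two with different $k$ are disjoint, because a linear combination of two $0/1$-vectors has at most three distinct non-zero coordinates and so is not a non-zero multiple of $w$.

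The characteristic vectors are those of Example~\ref{ex:graph}, so $b_c(X(\R))=96$ by \eqref{eq:betti}. The first spectral sequence lives in the columns $a=3,4,5$, and $E^2_{5,p}=0$ for $p<5$ by \eqref{eq:H0}. It therefore degenerates, and $b_c(X(\C))=98$. By Poincar\'e duality we may replace $b_c$ by $b$.
\end{proof}

\begin{proposition}\label{prop:four}
There is a non-maximal simplicial toric variety of dimension~$4$.
\end{proposition}

\begin{proof}
Consider the nine points $(i,j,j^2-i^2)\in\R^3$ with $i,j\in\{-1,0,1\}$. The three triangles obtained by fixing $i$ are disjoint. They lie above the surface $z=y^2-x^2$ and touch it only at their vertices. The three triangles obtained by fixing $j$ are disjoint and lie below it in the same way. The cones over these six triangles thus generate a simplicial fan in $\R^4$, and this persists under small perturbations of the rays. We may therefore choose primitive generators that reduce modulo $2$ to the array \eqref{eq:square}.

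By Proposition~\ref{prop:phi}, we can compute $H(C)$ and $H(\bar C)$ from chains in the poset $\Sigma$. Consider the subposet formed by $0$, the nine rays $\rho_{ij}$ and the six maximal cones $\sigma_k$. Every cone is contained in a smallest member of it, so by cofinality we may restrict to this subposet. There are then no chains in degree $3$.

A $2$-chain has a coefficient in $\Z_2[L]$ for each $0<\rho_{ij}<\sigma_k$. It is a cycle if and only if the two coefficients for $\rho_{ij}$ agree, they push forward to zero on $L/x_{ij}$, and all row and column sums vanish. By Section~\ref{sec:functions} we get $H_2(C)\cong Y(\mathbf x)$, and similarly $H_2(\bar C)\cong\bar Y(\mathbf x)$. These spaces have dimensions $15$ and $16$, so $\dim H(C)<\dim H(\bar C)$. The second spectral sequence degenerates because it lives in the columns $i\le2$ and $H_0(\bar C^p)=0$ for $p>0$. Hence the first inequality in \eqref{eq:ineq} is strict.
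\end{proof}

\subsection{A projective example}

A compact maximal variety has the property that complex conjugation acts trivially on its mod~$2$ homology \cite[Thm.~VII.1.6]{Br}. The following variety is therefore not maximal.

\begin{proposition}\label{prop:proj}
There is a projective simplicial toric variety $X$ of dimension $5$ such that complex conjugation $\kappa$ acts non-trivially on $H_6(X(\C);\Z_2)$.
\end{proposition}

\begin{proof}
We keep the notation $\Gamma$, $V$, $L$ from Example~\ref{ex:graph}.

\smallskip
\emph{The fan.}
Any two vertices of the $5$-dimensional cyclic polytope with $15$ vertices span an edge, so its boundary contains $\Gamma$. Subdivide stellarly all faces not in $\Gamma$, in order of decreasing dimension, and then repeat this procedure. The result is again the boundary of a simplicial polytope. Call a vertex \emph{inner} if it lies in $\Gamma$ and \emph{outer} otherwise. After the first round $\Gamma$ is a full subcomplex, and it remains so. After the second round, the inner neighbours of the barycentre of a face are the inner vertices of that face. So the inner neighbours of any outer vertex form a face of $\Gamma$, possibly empty.

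The rays of the face fan can be moved within small open cones without changing its combinatorial type or its projectivity. Every non-empty open cone meets every congruence class in $\Z^5$. We may thus choose the inner rays so that they have the characteristic vectors from Example~\ref{ex:graph}. Number the outer vertices $1,\dots,s$, and fix $r$ with $2^r>s$. We span the $k$-th outer ray by a vector
\[ y_k\equiv e_1+k\,e_2\pmod{2^r}. \]
For $k\ne l$, dividing $y_k-y_l$ by the largest power of $2$ in $k-l$ gives a lattice vector congruent to $e_2$ modulo $2$. Hence $L_\tau=\langle e_1,e_2\rangle$ for every $2$-cone $\tau$ with two outer rays. Let $\Sigma$ be the resulting fan.

\smallskip
\emph{Functions on the rays.}
Define an index $a(\rho)\in[6]$ for each ray as follows. Put $a(u_k)=k$ and $a(v_{ij})=i$. An outer ray gets index $k$ if it is adjacent to $u_k$, index $i$ if its only inner neighbour is $v_{ij}$, and index $1$ if it has no inner neighbour. Let $h_\rho\in\F(L)$ be the function $q_{a(\rho)}$ from \eqref{eq:q}, extended by zero outside $V$.

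Let $\tau$ be a $2$-cone with rays $\rho,\rho'$. We claim that $h_\rho+h_{\rho'}$ pushes forward to a constant function $\epsilon_\tau$ on $L/L_\tau$, and that
\begin{equation}\label{eq:sum}
 \sum_{\tau\in\Gamma}\epsilon_\tau=1 .
\end{equation}
If both rays are outer, then the push-forward vanishes because no $q_k$ involves the monomial $g_1g_2$. Otherwise, either $a(\rho)=a(\rho')$, or one ray is some $v_{ij}$ and the other has index $3+j$. In the latter case $h_\rho+h_{\rho'}=Q_{ij}$ and $x_{ij}\in L_\tau$. By \eqref{eq:magic}, the push-forward to $L/x_{ij}$ is $\epsilon_{ij}$ times the indicator function of $V/x_{ij}$. The further push-forward to $L/L_\tau$ is the constant $\epsilon_{ij}$ if $V/x_{ij}\to L/L_\tau$ is bijective, and $0$ if it is not. It is bijective for $\tau\in\Gamma$. This proves the claim.

Each $h_\rho$ is a sum of indicator functions of linear planes $P\subset V$. To see this, note that
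\[ g_ig_j=(1+g_i)(1+g_j)+(1+g_i)+(1+g_j)+1 \]
is a sum of indicators of subspaces of dimension at least $2$. The indicator of such a subspace is the sum of the indicators of the planes in it through a fixed line. We fix such a decomposition of each $h_\rho$.

\smallskip
\emph{A cycle.}
We use semialgebraic chains modulo $2$, see \cite[Appendix]{MP}. Let $T\subset X(\C)$ be the compact torus, whose $2$-torsion subgroup is $L$. Let $T(\sigma)$ be its quotient acting freely on the orbit $O_\sigma$, and let $F_\sigma$ be the non-negative part of the closure $\overline{O}_\sigma$. For a chain $z$ in $T(\sigma)$, write $z\cdot F_\sigma$ for the image of $z\times F_\sigma$ in $X(\C)$. Then
\[ \partial(z\cdot F_\sigma)=\partial z\cdot F_\sigma+\sum_{\sigma\lessdot\sigma'}z\cdot F_{\sigma'}, \]
where $z$ is pushed forward to $T(\sigma')$ in the sum. Conjugation fixes $F_\sigma$ and acts on $T(\sigma)$ by inversion.

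For each plane $P$ choose a $2$-dimensional subtorus $T_P\subset T$ with $2$-torsion subgroup $P$. Let $z_\rho$ be the image in $T(\rho)$ of the sum of the $T_P$, taken over the planes in the decomposition of $h_\rho$. This is a $\kappa$-invariant $2$-cycle.

Consider the push-forward $z_\tau$ of $z_\rho+z_{\rho'}$ to the $3$-dimensional torus $T(\tau)$. If $P\to L/L_\tau$ is not injective, then both the chain $T_P$ and the indicator of $P$ push forward to zero. If it is injective, then its image is the kernel of a linear form $\lambda_P$. In this case the indicator pushes forward to $1+\lambda_P$. The torus $T_P$ maps with odd degree onto a subtorus, which is Poincar\'e dual to $\lambda_P\in H^1(T(\tau))$.

Let $\nu$ be the number of planes of the second kind, counted with multiplicity. Since $\nu+\sum_P\lambda_P$ is the constant function $\epsilon_\tau$, we have $\sum_P\lambda_P=0$ and $\nu\equiv\epsilon_\tau$. So $z_\tau=\partial c_\tau$ for some $3$-chain $c_\tau$. Any $3$-chain pushes forward to zero in a $2$-dimensional torus, and therefore
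\[ c=\sum_\rho z_\rho\cdot F_\rho+\sum_\tau c_\tau\cdot F_\tau \]
is a $6$-cycle.

\smallskip
\emph{Its conjugate.}
As $z_\tau$ is invariant, $c_\tau+\kappa c_\tau$ is a cycle, hence a multiple of the fundamental cycle of $T(\tau)$. In exponential coordinates near the identity, $z_\tau$ is a sum of $\nu$ planes through the origin. Each of them separates a generic point $g$ from $-g$. The coefficients of $c_\tau$ at $g$ and $-g$ thus differ by $\nu\equiv\epsilon_\tau$. We conclude that
\[ c+\kappa c=\sum_\tau\epsilon_\tau\,[\overline O_\tau]. \]
This cycle defines a class in the term $E^2_{3,3}$ of the first spectral sequence. The cycle $\mu\in\bar D_2^3$ from Example~\ref{ex:graph} has a non-zero component exactly at the $2$-cones of $\Gamma$. By \eqref{eq:sum} it takes the value $1$ on our class, which is therefore non-zero. The only differential that could hit it starts at $E^2_{5,2}$, and this group vanishes by \eqref{eq:H0}. Hence $[c]\ne\kappa_*[c]$.
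\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Part (1) was proved after Example~\ref{ex:graph}. The positive assertions in (2), (3) and (4) are contained in Proposition~\ref{prop:low}. The counterexamples of smallest dimension are given by Propositions~\ref{prop:smooth}, \ref{prop:proj} and~\ref{prop:four}; the first two are not c-maximal either. Multiplying by $\mathbb P^1$ doubles all Betti sums and so yields counterexamples in every higher dimension.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} A.~Arkhipov, Extending and characterizing quantum magic games, arXiv:1209.3819.

\bibitem{BFMH} F.~Bihan, M.~Franz, C.~McCrory, J.~van Hamel, Is every toric variety an M-variety?, \emph{Manuscripta Math.} 120 (2006), 217--232.

\bibitem{BK} A.~K.~Bousfield, D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Br} G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

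\bibitem{Cai} L.~Cai, On products in a real moment-angle manifold, \emph{J. Math. Soc. Japan} 69 (2017), 503--528.

\bibitem{CC} L.~Cai, S.~Choi, Integral cohomology groups of real toric manifolds and small covers, \emph{Mosc. Math. J.} 21 (2021), 467--492.

\bibitem{CP} S.~Choi, H.~Park, Multiplicative structure of the cohomology ring of real toric spaces, \emph{Homology Homotopy Appl.} 22 (2020), 97--115.

\bibitem{DJ} M.~W.~Davis, T.~Januszkiewicz, Convex polytopes, Coxeter orbifolds and torus actions, \emph{Duke Math. J.} 62 (1991), 417--451.

\bibitem{Fan} F.~Fan, On the integral cohomology of real toric manifolds, arXiv:2509.06059.

\bibitem{Fr06} M.~Franz, The integral cohomology of toric manifolds, \emph{Proc. Steklov Inst. Math.} 252 (2006), 53--62; arXiv:math/0308253.

\bibitem{Fr} M.~Franz, The cohomology rings of real toric spaces and smooth real toric varieties, arXiv:2008.08961. Our references are to the arXiv version.

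\bibitem{Ho} V.~Hower, A counterexample to the maximality of toric varieties, \emph{Proc. Amer. Math. Soc.} 136 (2008), 4139--4142.

\bibitem{Ju} J.~Jurkiewicz, Torus embeddings, polyhedra, $k^*$-actions and homology, \emph{Dissertationes Math.} 236 (1985).

\bibitem{LS} I.~Limonchenko, G.~Solomadin, On the homotopy decomposition for the quotient of a moment-angle complex and its applications, arXiv:2202.13899.

\bibitem{MP} C.~McCrory, A.~Parusi\'nski, The weight filtration for real algebraic varieties, in: \emph{Topology of stratified spaces}, MSRI Publ. 58, Cambridge Univ. Press, 2011, 121--160.

\bibitem{Me} N.~D.~Mermin, Hidden variables and the two theorems of John Bell, \emph{Rev. Modern Phys.} 65 (1993), 803--815.

\bibitem{Po} P.~Polo, On Cohen--Macaulay posets, Koszul algebras and certain modules associated to Schubert varieties, \emph{Bull. London Math. Soc.} 27 (1995), 425--434.

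\bibitem{Si} A.~Sine, Maximalit\'e des vari\'et\'es toriques de dimension 4, arXiv:0803.3196.

\bibitem{Tu} W.~T.~Tutte, Matroids and graphs, \emph{Trans. Amer. Math. Soc.} 90 (1959), 527--552.

\bibitem{WZZ} V.~Welker, G.~M.~Ziegler, R.~T.~\v Zivaljevi\'c, Homotopy colimits -- comparison lemmas for combinatorial applications, \emph{J. Reine Angew. Math.} 509 (1999), 117--149.

\bibitem{Wo} D.~Woodcock, Cohen--Macaulay complexes and Koszul rings, \emph{J. London Math. Soc.} 57 (1998), 398--410.

\end{thebibliography}

\end{document}
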